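# A short proof of Kulik's $L^p$ convergence theorem, with the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulik proved that a Markov process converges exponentially fast in $L^p$ if the process and its time reversal admit exponential couplings with comparable weights. We prove this with one application of Hölder's inequality and one integration. The proof gives a better rate and needs only a moment bound for the reversed process. A symmetric form of the same argument gives the best possible rate under Kulik's hypotheses.

## 1. The theorem, earlier work, and what is new

Let $X$ be a Markov process on a space $E$, with transition function $P_t$ and invariant probability measure $\pi$. Write $\pi f=\int f\,d\pi$, and write $\|\cdot\|_p$ for the norm of complex $L^p(\pi)$. Throughout, $1<p<\infty$ and $1/p+1/q=1$. The dual, or time-reversed, process $X^*$ has a transition function $P_t^*$ satisfying

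$$\pi(dx)\,P_t(x,dy)=\pi(dy)\,P_t^*(y,dx). \tag{1}$$

Let $\phi:E\to[1,\infty)$ be measurable with $\pi\phi<\infty$, as in [7, §3]. The process $X$ *admits an exponential $\phi$-coupling* with constants $C,\beta>0$ if the following holds. For each $x$ there are copies $Z,Z'$ of $X$ on one probability space, with $Z_0=x$ and $Z_0'\sim\pi$, such that

$$\mathbb E\big[\phi(Z_t)+\phi(Z'_t);\ Z_t\ne Z'_t\big]\le Ce^{-\beta t}\phi(x),\qquad t\ge0. \tag{2}$$

The process has the *growth bound* $GB_p(\gamma)$ if

$$\|P_tf-\pi f\|_p\le \mathrm{const}\cdot e^{-\gamma t}\|f\|_p\qquad\text{for all } t\ge0,\ f\in L^p(\pi).$$

The central result of [7] is the following.

**Theorem K** (Kulik [7, Theorem 3.2]). *Suppose that $X$ admits an exponential $\phi$-coupling with constants $C,\beta$, and that $X^*$ admits an exponential $\phi^*$-coupling with constants $C^*,\beta^*$. Suppose that $\phi/\phi^*$ is bounded away from $0$ and $\infty$. Then $GB_p(\gamma)$ holds for all $p\ge2$ and $\gamma<\beta/(2p-1)$.*

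Kulik's proof uses the same rate $\beta$ for both processes. We allow any $\beta^*>0$.

### Earlier work

For reversible processes, exponential ergodicity implies an $L^2$ spectral gap; see Roberts and Rosenthal [8] and Chen [2]. Without reversibility this fails [5, 6], [7, §4], so some extra hypothesis is needed.

Kulik first proves a growth bound in weighted $L^p$ spaces and applies it to both $X$ and $X^*$. To remove the weight, he cuts $E$ into the time-dependent layers $\{e^{\gamma kt}\le\phi<e^{\gamma(k+1)t}\}$ and expands $\langle P_tf,g\rangle$ as a double series. He then estimates the diagonal part and the two off-diagonal parts separately.

The simplest related argument I know is that of Taghvaei and Mehta [11, Proposition 2], which follows the Lyapunov method of [1]. They work in discrete time with $p=2$, and assume that $P$ and $P^*$ satisfy the same drift and minorization conditions. They transfer these conditions to $P^*P$, prove a local Poincaré inequality for that kernel, and make it global with the Lyapunov function. Their rate is expressed through the drift and minorization constants rather than $\beta$, so it does not give Theorem K as stated.

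### What is new

1. Section 2 proves Theorem K in a few lines. It uses no auxiliary function spaces, decomposition of $E$, reversibilization, Poincaré inequality, spectral theory or interpolation.
2. That proof gives the rate $\beta/p$. It also replaces the coupling of $X^*$ by the weaker condition $P_t^*\phi\le M\phi$.
3. Under the hypotheses of Theorem K, Section 3 gives the rate $(\beta+\beta^*)/\max(p,q)$ for every $p\in(1,\infty)$. For $p=2$ and $\beta^*=\beta$, this improves $\gamma<\beta/3$ to $\gamma=\beta$.
4. Section 4 shows that both rates are optimal.

The device of inserting a weight into Hölder's inequality is that of Schur's test [9]. Its symmetric form is also used in [11]. For $p=2$, inequality (4) below is, up to a constant, Kulik's inequality (3.1). He divides it by $\phi(x)$ before integrating, which produces a weighted norm and creates the need for the layers. We integrate it as it stands, and the weight cancels by (1).

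## 2. The proof

**Theorem 1.** *Suppose that $X$ admits an exponential $\phi$-coupling with constants $C,\beta$, and that for some constant $M$,*

$$P_t^*\phi\le M\phi\quad\pi\text{-a.e., for every }t\ge0. \tag{3}$$

*Then for all $p\ge2$, $t\ge0$ and $f\in L^p(\pi)$,*

$$\|P_tf-\pi f\|_p^p\le 2^{p-2}\,C\,(M+\pi\phi)\,e^{-\beta t}\,\|f\|_p^p .$$

*In particular, $GB_p(\beta/p)$ holds.*

**Proof.** Fix $t$, and fix $x$ with $P_t|f|(x)<\infty$; this holds for $\pi$-almost every $x$. With $Z,Z'$ as in (2), define a measure $\nu$ on $E$ by

$$\nu(u)=\mathbb E\big[u(Z_t)+u(Z_t');\ Z_t\ne Z_t'\big].$$

Then $\nu\le P_t(x,\cdot)+\pi$, and

$$|P_tf(x)-\pi f|=\big|\mathbb E[f(Z_t)-f(Z'_t)]\big|\le\nu(|f|).$$

Put $h=|f|^p/\phi$, so that $|f|=1^{1-2/p}\,\phi^{1/p}\,h^{1/p}$. Hölder's inequality and (2) give

$$|P_tf(x)-\pi f|^p\le\nu(1)^{p-2}\,\nu(\phi)\,\nu(h)\le 2^{p-2}Ce^{-\beta t}\,\phi(x)\,\big(P_th(x)+\pi h\big). \tag{4}$$

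Integrate the two ends of (4) against $\pi$. By (1), (3) and $\phi\ge1$,

$$\int\phi\,(P_th+\pi h)\,d\pi=\int h\,(P_t^*\phi+\pi\phi)\,d\pi\le(M+\pi\phi)\int h\phi\,d\pi=(M+\pi\phi)\|f\|_p^p.\qquad\blacksquare$$

**Proof of Theorem K.** Let $(Z,Z')$ be the coupling for $X^*$ started from $x$. Splitting according to whether $Z_t=Z_t'$ gives

$$P_t^*\phi^*(x)=\mathbb E\,\phi^*(Z_t)\le\pi\phi^*+C^*\phi^*(x)\le(\pi\phi^*+C^*)\,\phi^*(x).$$

Since $\phi$ and $\phi^*$ are comparable, (3) holds. Theorem 1 gives $GB_p(\beta/p)$, and $\beta/p>\beta/(2p-1)$. $\blacksquare$

This completes the proof of Kulik's theorem. The remaining sections concern the optimal rate.

**Remark.** A Lyapunov bound $P_t^*\phi\le e^{-\alpha t}\phi+b$, with $\alpha,b\ge0$, implies (3) with $M=1+b$. So no Doeblin condition has to be checked for $X^*$. In Kulik's application to Lévy-driven Ornstein–Uhlenbeck processes, that check requires a stochastic calculus of variations for processes with non-constant jump rates [7, §5].

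## 3. The sharp rate

The bound $\nu\le P_t(x,\cdot)+\pi$ discards the mixing of $X^*$. To keep it, we apply the same Hölder inequality on $E\times E$. Below, $|\mu|$ denotes the variation of a signed measure $\mu$.

**Theorem 2.** *Let $P,P^*$ be Markov kernels on a probability space $(E,\pi)$ that satisfy (1). Let $\phi:E\to(0,\infty)$ be measurable, and suppose that for all $x$,*

$$\int\phi\;d|P(x,\cdot)-\pi|\le\varepsilon\,\phi(x),\qquad \int\phi\;d|P^*(x,\cdot)-\pi|\le\varepsilon^*\phi(x). \tag{5}$$

*Then for $1<p<\infty$ and $r=\max(p,q)$,*

$$\|Pf-\pi f\|_p\le2^{1-2/r}\,(\varepsilon\varepsilon^*)^{1/r}\,\|f\|_p .$$

**Proof.** Consider the signed measure

$$m(dx,dy)=\pi(dx)\big(P(x,dy)-\pi(dy)\big)=\pi(dy)\big(P^*(y,dx)-\pi(dx)\big).$$

For $f\in L^p$ and $g\in L^q$ we have $\int g\,(Pf-\pi f)\,d\pi=\int g(x)f(y)\,dm$. So it suffices to prove

$$\int|g(x)f(y)|\,d|m|\le2^{1-2/r}(\varepsilon\varepsilon^*)^{1/r}\|f\|_p\|g\|_q. \tag{6}$$

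This statement is unchanged when we exchange $(P,f,p)$ with $(P^*,g,q)$. We may therefore assume $r=p\ge2$. Put

$$A=|f(y)|^p\,\frac{\phi(x)}{\phi(y)},\qquad B=|g(x)|^q\,\frac{\phi(y)}{\phi(x)},\qquad D=|g(x)|^q .$$

We claim that

$$\int A\,d|m|\le\varepsilon^*\|f\|_p^p,\qquad \int B\,d|m|\le\varepsilon\|g\|_q^q,\qquad \int D\,d|m|\le2\|g\|_q^q. \tag{7}$$

Write $|m|=s\,m$ with $s:E\times E\to\{\pm1\}$ measurable. For every $n$, (5) gives

$$\int (B\wedge n)\,d|m|=\int\pi(dx)\int (B\wedge n)\,s\;\big(P(x,dy)-\pi(dy)\big)\le\varepsilon\int|g|^q\,d\pi .$$

Letting $n\to\infty$ proves the bound for $B$. The bound for $D$ follows in the same way, because $|P(x,\cdot)-\pi|$ has mass at most $2$. For $A$, use the second expression for $m$ and integrate first in $x$.

Finally, $|g(x)f(y)|=A^{1/p}B^{1/p}D^{1-2/p}$, where the last factor is omitted if $p=2$. Hölder's inequality and (7) give (6). $\blacksquare$

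**Corollary 3.** *Under the hypotheses of Theorem K, $GB_p\big((\beta+\beta^*)/\max(p,q)\big)$ holds for every $p\in(1,\infty)$.*

**Proof.** The measure $\nu$ of Section 2 dominates $|P_t(x,\cdot)-\pi|$, and likewise for $X^*$. Suppose $a\phi\le\phi^*\le b\phi$ with $a>0$. Then $P_t$ and $P_t^*$ satisfy (5) with $\varepsilon=Ce^{-\beta t}$ and $\varepsilon^*=(b/a)\,C^*e^{-\beta^*t}$. $\blacksquare$

This also contains Kulik's extension to all $p\in(1,\infty)$ [7, Corollary 3.3], whose rate is $\beta/(2\max(p,q)-1)$.

**The reversible case.** Suppose that $X$ is reversible and satisfies (2). Put $S_tf=P_tf-\pi f$ on $L^2(\pi)$. Theorem 2 gives $\|S_t\|\le Ce^{-\beta t}$. Since $S_t$ is self-adjoint and $S_t^2=S_{2t}$,

$$\|S_t\|^n=\|S_{nt}\|\le Ce^{-\beta nt}\qquad\text{for } n=2^k.$$

Hence $\|S_t\|\le e^{-\beta t}$. This recovers the Poincaré inequality of [7, Theorem 3.3], with $\beta$ in place of $\beta/2$. Results of this kind go back to [2, 8].

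**Relation to interpolation.** For constant $\phi$, estimates like Theorem 2 are classical consequences of the Riesz–Thorin theorem; see [4, §2.1]. One can also derive Theorem 2 from interpolation with change of measure [10], and in that form it may be familiar to specialists. For background on $L^p$ spectral gaps of Markov kernels, see [3, Chapter 22].

## 4. The rates cannot be improved

**Proposition 4.** *Let $\beta,\beta^*>0$, $1<p<\infty$ and $\gamma>(\beta+\beta^*)/\max(p,q)$. There are an irreducible Markov chain $X$ on $\{0,1,2,\dots\}$ with bounded jump rates, and a function $\phi$, such that:*

- *$X$ and $X^*$ admit exponential $\phi$-couplings with rates $\beta$ and $\beta^*$, respectively;*
- *$GB_p(\gamma)$ fails for $X$.*

**Proof.** By (1), $GB_p(\gamma)$ for $X$ is equivalent to $GB_q(\gamma)$ for $X^*$. Exchanging $X$ and $X^*$ if necessary, we may assume $p\ge2$. Take $\lambda>\max(\beta,\beta^*)$ and put

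$$z=\Big(1-\frac\beta\lambda\Big)^{-1},\qquad \rho=\Big(1-\frac\beta\lambda\Big)\Big(1-\frac{\beta^*}\lambda\Big),\qquad \pi(n)=(1-\rho)\rho^n,\qquad\phi(n)=z^n .$$

Since $\rho z<1$, we have $\pi\phi<\infty$. Define Markov kernels $Q$ and $Q^*$ by

$$Q(n,n-1)=1\ \ (n\ge1),\qquad Q(0,\cdot)=\pi,$$

$$Q^*(n,n+1)=\rho,\qquad Q^*(n,0)=1-\rho\ \ (n\ge0).$$

They satisfy $\pi(n)Q(n,k)=\pi(k)Q^*(k,n)$. Let $X$ take $Q$-steps at the jumps of a Poisson process $N_t$ of rate $\lambda$. Then $\pi$ is invariant, and $X^*$ takes $Q^*$-steps at the same rate.

*Coupling for $X$.* Let $Y'$ be a stationary $Q$-chain. Put $Y_k=n-k$ for $k\le n$, and $Y_k=Y_k'$ for $k>n$. Since $Y'_{n+1}\sim\pi$, the sequence $Y$ is a $Q$-chain started at $n$. Run both chains with the same independent Poisson clock. The left side of (2) is at most

$$\mathbb E\big[z^{n-N_t}+\pi\phi;\ N_t\le n\big]\le(1+\pi\phi)\,\mathbb E\, z^{n-N_t}=(1+\pi\phi)\,e^{-\beta t}\phi(n).$$

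*Coupling for $X^*$.* Give the two copies the same clock and the same choices between stepping up and resetting to $0$. They agree from the first reset on. The left side of (2) is at most

$$(\phi(n)+\pi\phi)\,\mathbb E(\rho z)^{N_t}\le(1+\pi\phi)\,e^{-\beta^*t}\phi(n).$$

*The rate.* For $1<w<\rho^{-1/q}$, put

$$g(n)=w^n-\frac{1-\rho}{1-\rho w}.$$

Then $g$ is a nonzero element of $L^q(\pi)$, with $\pi g=0$ and $Q^*g=\rho w\,g$. Hence $P_t^*g=e^{-\lambda(1-\rho w)t}g$.

If $GB_p(\gamma)$ holds for $X$, it follows that $\gamma\le\lambda(1-\rho w)$. Letting $w\uparrow\rho^{-1/q}$ gives $\gamma\le\lambda(1-\rho^{1/p})$. As $\lambda\to\infty$, the right side tends to $(\beta+\beta^*)/p<\gamma$. So $GB_p(\gamma)$ fails when $\lambda$ is large. $\blacksquare$

These chains satisfy (3) for every $\beta^*>0$. Taking $\beta^*$ small shows that the rate $\beta/p$ in Theorem 1 is also optimal under the hypotheses of that theorem.
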